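\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\e}{{\rm e}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Cancellation of Maslov phases in pseudo-arithmetical chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic orbits of an arithmetic hyperbolic billiard form exponentially
large multiplets of equal length. For pseudo-arithmetical boundary conditions
the Maslov phases within a multiplet are believed to cancel, but the evidence
has been numerical. We prove the cancellation, with an exponentially small
remainder, outside a set of multiplets containing an exponentially small
fraction of the orbits. The result holds for every compact arithmetic polygon
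and all reflection phases that do not form a character of its reflection
group. The diagonal form factor is then exponentially smaller than the
arithmetical one. For the triangle $T^*(2,3,8)$ it also follows that the two
known parity rules are the only congruence restrictions on the bounce numbers
in a typical multiplet.
\end{abstract}

\maketitle

{\it Introduction}: Billiards generated by arithmetic groups are chaotic, yet
their levels do not follow random-matrix theory. The anomaly is traced to the
exponential degeneracy of the periodic-orbit lengths \cite{arith,LS}. Certain
mixtures of Dirichlet and Neumann conditions, called pseudo-arithmetical,
nevertheless produce Wigner-Dyson statistics from the same orbits
\cite{pseudo}.

Braun and Haake \cite{BH} located the difference in the Maslov phases. For the
triangle $T^*(2,3,8)$ they proved two parity rules which force equal-length
orbits to interfere constructively in the arithmetical case. Braun
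\cite{Braun} extended this analysis to all arithmetic triangles. The other
half of the explanation is destructive interference in the pseudo-arithmetical
case. It rests on the numerical observation that a third parity is not fixed
within a multiplet. A parity that is not fixed may still be biased, however,
and any constant bias would restore the arithmetical form factor up to a
constant factor. We know of no earlier estimate excluding this.
Equidistribution theorems for geodesics of a given discriminant, or for their
intersections with an arc \cite{ELMV,JS}, control sums along orbits and not
their parities.

Here we prove that the interference is destructive. The reason is that Hecke
correspondences map each multiplet to itself while scrambling the phases. The
use of these correspondences at fixed discriminant goes back to Linnik (see
\cite{ELMV}), and our average over primes is modelled on the criterion of
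K\'atai and of Bourgain, Sarnak and Ziegler \cite{Katai}. The phases are not
given by a representation of the group, so the Selberg trace formula cannot
establish the scrambling. We prove instead that the flow weighted with these
discontinuous phases mixes exponentially, uniformly in the correspondence. For
this we transport phases along horocycles, as is done for smooth group
extensions \cite{Brin,Dolg}.

{\it The billiards}: Let $P$ be a compact polygon of curvature $-1$ whose
angles have the form $\pi/m$ with integers $m\ge2$. The reflections in its
sides generate a group $W$, which we assume to be arithmetic. This covers all
compact triangles in Takeuchi's list \cite{Takeuchi}. The images of $P$
tessellate the plane, and each edge of the tessellation is a copy of a
definite side of $P$.

Side $j$ carries a phase factor $\zeta_j$ with $|\zeta_j|=1$. Neumann and
Dirichlet conditions correspond to $\zeta_j=1$ and $\zeta_j=-1$. We call
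$\zeta$ a {\it character} if it respects the relations of $W$. This means that
all $\zeta_j=\pm1$, and that $\zeta_i=\zeta_j$ whenever the sides $i,j$
enclose an angle $\pi/m$ with $m$ odd. In $T^*(2,3,8)$ we label the sides
$L,M,N$, with $M$ and $N$ enclosing $\pi/3$. The four arithmetical boundary
conditions are then characters, and the four pseudo-arithmetical ones are not.

Orbits are oriented and avoid the corners. An orbit $\gamma$ with $n_j$
bounces on side $j$ has the phase factor $Z(\gamma)=\prod_j\zeta_j^{n_j}$. Let
$g(l)$ be the number of primitive periodic orbits of length $l$, and
$g_\zeta(l)$ the sum of their factors $Z$. We write $a\ll b$ for $a=O(b)$;
constants may depend on $P$ and $\zeta$. The following familiar estimates are
recovered in the technical notes:
\begin{equation}\label{known}
\sum_{l\le R}l\,g(l)\sim\e^{R},\qquad
\#\{l\le R: g(l)>0\}\ll\e^{R/2},\qquad
g(l)\ll_\epsilon \e^{(1/2+\epsilon)l}.
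\end{equation}

{\it Form factor and diagonal approximation}: A primitive orbit enters the
trace formula with the amplitude $l\e^{-l/2}Z(\gamma)[1+O(\e^{-l})]$. We keep
all pairs of equal length \cite{Berry,BH} and sum over a unit window. The
diagonal form factor is then proportional to
\begin{equation}
K_\zeta(R)=\sum_{R-1<l\le R}l^2\e^{-l}\,|g_\zeta(l)|^2 .
\end{equation}
Repeated orbits and the amplitude corrections would change $K_\zeta^{1/2}$ by
$O(1)$ only. For Neumann conditions, (\ref{known}) and the Cauchy-Schwarz
inequality give $K_1(R)\gg\e^{R/2}$. Our main result is the following.

\medskip\noindent{\bf Theorem.} {\it If $\zeta$ is not a character, there is a
$\delta>0$ such that}
\begin{equation}\label{main}
\sum_{l\le R}|g_\zeta(l)|\ll\e^{(1-\delta)R}.
\end{equation}

The modulus is taken separately for each multiplet, so no cancellation between
different lengths is involved. There are three consequences.

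--- The multiplets with $l\le R$ and $|g_\zeta(l)|>\e^{-\delta R/2}g(l)$
contain a fraction $O(R\e^{-\delta R/2})$ of the orbits with $l\le R$. For
Dirichlet and Neumann conditions, both Maslov signs thus occur with frequency
$\frac12+O(\e^{-\delta R/2})$ in each of the other multiplets.

--- Bounding one factor $|g_\zeta|$ by (\ref{known}) and summing the other by
(\ref{main}), we get
\begin{equation}\label{ratio}
K_\zeta(R)/K_1(R)\ll\e^{-\delta R/2}.
\end{equation}

--- Let $\lambda,\mu,\nu$ count the bounces on the sides $L,M,N$ of
$T^*(2,3,8)$. By \cite{BH}, the parities of $\lambda$ and $\mu+\nu$ are
constant on each multiplet outside two arithmetic progressions of lengths.
These progressions are negligible by (\ref{known}). Fix any even integer $q$.
Outside multiplets containing an exponentially small fraction of the orbits,
{\it the triple $(\lambda,\mu,\nu)$ is uniformly distributed, with
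exponentially small error, over the $q^3/4$ residue classes modulo $q$ allowed
by the two parities}. Indeed, the Fourier coefficients of its distribution are
the numbers $g_\zeta(l)/g(l)$ with $\zeta_j^q=1$. The four characters impose
the parity rules, and the theorem applies to all other coefficients.

{\it Analytic reasoning}: We identify $G={\rm PGL}(2,\mathbb R)$ with the
isometry group of the plane and with its bundle of orthonormal frames.
Arithmeticity means that $W$ is commensurable with the norm-one group $\cO^1$
of an order $\cO$ in a quaternion algebra over a totally real field $F$, split
at exactly one real place. Then $W$ consists of invertible quaternions modulo
scalars \cite{MR}. After intersecting the finitely many $W$-conjugates of
$\cO$ we may suppose that $W$ lies in the normalizer $\Gamma_0$ of $\cO$,
which is a cocompact lattice in $G$.

For all but finitely many primes $\p$ of $F$, the completion of $\cO$ is a
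full matrix ring and hence a vertex of the Bruhat-Tits tree. Let
$H_\p\subset G$ consist of the quaternions $h$ such that $h^{-1}\cO h$ agrees
with $\cO$ away from $\p$ and has distance 2 from it at $\p$. Clearly
$H_\p^{-1}=H_\p$. By strong approximation \cite{MR}, $\Gamma_0\bs H_\p$ is the
projective line modulo $\p^2$, and $\cO^1$ acts on it through the full group
${\rm SL}_2$, independently for different primes. Hence $\cO^1$ is transitive
on $(\Gamma_0\bs H_\p)\times(\Gamma_0\bs H_\q)$ for $\p\ne\q$, and has at most
four orbits there for $\p=\q$.

We use two known consequences of the theorems of Jacquet-Langlands and
Gelbart-Jacquet \cite{JL}.

(A) The nonzero Laplace eigenvalues of all congruence subgroups of $\Gamma_0$
are at least $3/16$.

(B) For $\psi\in L^2(\Gamma_0\bs G)$ let $t_\p\psi(x)$ be the mean of
$\psi(hx)$ over $h\in\Gamma_0\bs H_\p$. On functions of mean zero, the norm of
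$t_\p$ tends to zero as the norm of $\p$ grows.

For a cocompact lattice $\Gamma$ and a class function $f$ on it, put
\[
\langle f\rangle_\Gamma=\sum_{[\gamma]:\;0<l_\gamma\le R}
w_\Gamma(\gamma)f(\gamma).
\]
The sum runs over conjugacy classes, and $l_\gamma$ is the translation length.
The weight $w_\Gamma(\gamma)$ is the covolume of the centralizer of $\gamma$
in $\Gamma$ within its centralizer $\mathbb R\times\mathbb Z_2$ in $G$, with
$\mathbb Z_2$ given total mass 1. Billiard orbits are the classes of $W$ whose
axes avoid the vertices, and their weight is the primitive length. We set
$Z=0$ on the other classes.

Class functions are extended by zero outside their group. For a subgroup
$\Gamma'$ of finite index we have
\begin{equation}\label{ind}
\Big\langle\sum_{h\in\Gamma'\bs\Gamma}f(h\gamma h^{-1})\Big\rangle_\Gamma
=\langle f\rangle_{\Gamma'} .
\end{equation}
To see this, write $\langle f\rangle_\Gamma$ as a sum over group elements,
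each weighted by the integral along its axis of a fixed function whose
$\Gamma$-translates sum to 1. Summing the translates by the coset
representatives $h$ gives such a function for $\Gamma'$.

We need two counting formulas, in which $V$ denotes the index of $\Gamma$ in
$\Gamma_0$. For congruence subgroups $\Gamma$,
\begin{equation}\label{C1}
\langle1\rangle_\Gamma=\e^R+O(V^2\e^{(1-\delta_1)R}).
\end{equation}
Next let $\p\neq\q$ have sufficiently large norms, let $h\in H_\p$ and
$h'\in H_\q$, and put
\begin{equation}\label{groups}
\Gamma=h^{-1}Wh\cap h'^{-1}Wh',\qquad
\hat\Gamma=h^{-1}\Gamma_0h\cap h'^{-1}\Gamma_0h' .
\end{equation}
The group $\hat\Gamma$ normalizes $\cO$ at every prime. It is therefore the
congruence subgroup of $\Gamma_0$ that fixes the cosets $\Gamma_0h$ and
$\Gamma_0h'$. It contains $\Gamma$ with index at most $[\Gamma_0:W]^2$. If
$\zeta$ is not a character, then
\begin{equation}\label{C2}
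\big\langle Z(h\gamma h^{-1})\,\overline{Z(h'\gamma h'^{-1})}\big\rangle_\Gamma
=O(V^2\e^{(1-\delta_1)R}).
\end{equation}
In both formulas $\delta_1>0$ and the constants are {\it independent of
$\Gamma,h,h'$}.

Let us first deduce the theorem from (\ref{C1}) and (\ref{C2}). Brackets
without a subscript refer to $\Gamma_0$. On class functions of $\Gamma_0$
define
\[
T_\p f(\gamma)=\sum_{h\in\Gamma_0\bs H_\p}f(h\gamma h^{-1}),\qquad
T=\frac1{|\cP|}\sum_{\p\in\cP}T_\p ,
\]
where $\cP$ consists of the $\gg Q/\ln Q$ primes with norm between $Q$ and
$2Q$. By (\ref{ind}), $\langle f_1T_\p f_2\rangle$ is the sum of
$f_1(\gamma)f_2(h\gamma h^{-1})$ for the group
$\Gamma_0\cap h^{-1}\Gamma_0h$. Conjugation by $h$ and the relation
$H_\p^{-1}=H_\p$ show that it is symmetric in $f_1$ and $f_2$.

Now take $f(\gamma)=\sum_{h\in W\bs\Gamma_0}Z(h\gamma h^{-1})$, which is
bounded. Choose a unimodular function $\phi$ of the length with
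$\phi(l)g_\zeta(l)=|g_\zeta(l)|$. Conjugation preserves lengths, so
$T\phi=\phi\,T1$. Repeated orbits have total weight $O(\e^{R/2})$, and we
obtain
\begin{equation}\label{key}
\sum_{l\le R}l\,|g_\zeta(l)|+O(\e^{R/2})=\langle\phi f\rangle
=\langle\phi\,Tf\rangle+\langle\phi f\,(1-T1)\rangle
\ll\e^{R/2}\big\langle|Tf|^2+(1-T1)^2\big\rangle^{1/2}.
\end{equation}
The unknown function $\phi$ has disappeared from the right-hand side.

Expand the squares and apply (\ref{ind}). All subgroups that occur have
$V\ll Q^4$. For $\p\ne\q$, transitivity makes each of
$\langle T_\p1\rangle$ and $\langle T_\p1\,T_\q1\rangle$ a single sum
(\ref{C1}). The term $\langle T_\p f\,\overline{T_\q f}\rangle$ consists of
one sum (\ref{C2}) for each $\Gamma_0$-orbit on
$(W\bs H_\p)\times(W\bs H_\q)$, and there are at most $[\Gamma_0:W]^2$ orbits.
For $\p=\q$ we use $|T_\p f|\ll T_\p1$, and $\langle(T_\p1)^2\rangle$ consists
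of at most four sums (\ref{C1}). Altogether
\[
\big\langle|Tf|^2+(1-T1)^2\big\rangle\ll
\e^R/|\cP|+Q^8\e^{(1-\delta_1)R}.
\]
The choice $Q=\e^{\delta_1R/9}$ in (\ref{key}) gives (\ref{main}) with
$\delta=\delta_1/20$. It remains to prove the counting formulas.

{\it Phase transport}: Right multiplication by
\[
a_t=\begin{pmatrix}\e^{t/2}&0\\0&\e^{-t/2}\end{pmatrix},\qquad
n_\sigma=\begin{pmatrix}1&\sigma\\0&1\end{pmatrix},\qquad
u_v=\begin{pmatrix}1&0\\v&1\end{pmatrix}
\]
gives the geodesic flow and the stable and unstable horocycle flows. Quotients
of $G$ carry the invariant probability measure unless stated otherwise. On the
connected space $X_0=W\bs G$, let $\alpha_0(x,t)$ be the product of the
factors $\zeta_e$ of the edges $e$ crossed by the geodesic segment of length
$t\ge0$ starting at $x$. Put
$\alpha_0(x,-t)=\overline{\alpha_0(xa_{-t},t)}$.

If $b\in G$ is within $\epsilon$ of the identity and $|t|\le1$, then
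$\alpha_0(xb,t)=\alpha_0(x,t)$ unless the segment passes within $O(\epsilon)$
of a vertex or has an endpoint within $O(\epsilon)$ of an edge. The
exceptional $x$ have measure $O(\epsilon)$.

Define unitary operators
\[
A_t\psi(x)=\alpha_0(x,t)\psi(xa_t),\qquad
S_\sigma=\lim_{t\to\infty}A_t\,n_{\sigma\e^{-t}}A_{-t},\qquad
U_v=\lim_{t\to\infty}A_{-t}\,u_{v\e^{-t}}A_t,
\]
where $n$ and $u$ act by translation. The first operator under the limit
translates by $n_\sigma$ and multiplies by the phase
$\alpha_0(x,t)\overline{\alpha_0(xn_\sigma,t)}$. Increasing $t$ by at most 1
alters this phase on a set of measure $O(|\sigma|\e^{-t})$. The limit thus
exists strongly. Its phase differs from the truncated one on a set of measure
$O(|\sigma|\e^{-t})$, and from 1 on a set of measure $O(|\sigma|)$. The same
holds for $U_v$. Hence $S$ and $U$ are strongly continuous one-parameter
groups, with
\begin{equation}\label{scale}
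S_\sigma A_t=A_tS_{\sigma\e^{-t}},\qquad U_vA_t=A_tU_{v\e^{t}} .
\end{equation}
Replacing $x$ by $xb$ alters a truncated phase on a set of measure
$O(\epsilon\e^t)$. Taking $\e^t=\epsilon^{-1/2}$ and using the group laws, we
obtain the following regularity property.

(R) In a product of at most three operators $S,U$ with bounded parameters,
replace $x$ by $xb$ and change the parameters by at most $\epsilon$. The phase
then changes only on a subset of $X_0$ of measure $O(\epsilon^{1/2})$.

For $\Gamma$ as in (\ref{groups}), the space $X=\Gamma\bs G$ has two
measure-preserving projections $\pi x=Whx$ and $\pi'x=Wh'x$ onto $X_0$. We
define $A,S,U$ on $X$ in the same way from
\[
\alpha(x,t)=\alpha_0(\pi x,t)\overline{\alpha_0(\pi'x,t)} .
\]
A product of these operators that has the phase $\omega_0$ on $X_0$ has the
phase $\omega_0(\pi x)\overline{\omega_0(\pi'x)}$ on $X$.

{\it The phase around a closed path}: The hypothesis on $\zeta$ enters only
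through the following fact. {\it If $\zeta$ is not a character, some finite
product of operators $S,U$ on $X_0$ is multiplication by a function $\Theta$
that is not almost everywhere constant.}

For small $\rho>0$ we have $n_\rho u_\rho=u_ya_\tau n_y$, where
$y=\rho/(1+\rho^2)$ and $\e^{\tau/2}=1+\rho^2$. Therefore
\[
S_\rho U_\rho=\Omega\,U_yA_\tau S_y
\]
with a unimodular function $\Omega$, equal to 1 outside a set of measure
$O(\rho)$. The phase of $S_\sigma$ is the product over the future of $x$
divided by that over the future of $xn_\sigma$. The phase of $U_v$ is the
product over the past of $xu_v$ divided by that over the past of $x$. In
$\Omega$ these pasts and futures join into the four complete geodesics through
$x$, $xn_\rho u_\rho$, $xn_\rho$ and $xu_y$. In half-plane coordinates in
which $x$ is the identity, the result is
\begin{equation}\label{omega}
\Omega(x)=\prod_e\zeta_e^{\Delta_e},\qquad
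\Delta_e=c_e(0,\infty)+c_e(\rho,1/y)-c_e(\rho,\infty)-c_e(0,1/y).
\end{equation}
Here $c_e$ is 1 if the geodesic with the given endpoints crosses $e$, and 0
otherwise.

An edge at a large distance $t$ ahead has $\Delta_e=0$ unless one of its ends
lies between two of the geodesics with a common forward endpoint. These
geodesics are only $O(\rho\e^{-t})$ apart there. The same applies to edges
behind. Outside a set of measure $O(\rho\e^{-n})$, therefore, only edges
within distance $n$ of $x$ contribute. In particular the product is finite
almost everywhere.

Suppose first that $\zeta_i\ne\zeta_j$ at a corner $\pi/m$ with $m$ odd.
Consider the frames $x$ for which a vertex $p$ of this type lies in the
rectangle $0<{\rm Re}\,p<\rho/2$, $1<{\rm Im}\,p<2$. They have measure at
least $c\rho$, with $c>0$. For them $p$ lies to the right of the geodesic
$(0,\infty)$ and to the left of the other three. We discard the frames for
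which edges beyond distance $n$ contribute. We also discard those for which a
second vertex within distance $n+{\rm diam}\,P$ is not on the same side of all
four geodesics. In the latter case the geodesic of $x$ passes within
$O_n(\rho)$ of two vertices, so these frames have measure $O_n(\rho^2)$.

If $n$ is chosen large and then $\rho$ small, a set of positive measure
remains. On it only the $2m$ edges at $p$ contribute to (\ref{omega}). The
first geodesic crosses $m$ consecutive ones, and the other three cross the
remaining $m$. The edge types alternate and $m$ is odd, so
$\Omega=(\zeta_i/\zeta_j)^{\pm1}\ne1$.

If there is no such corner, $\zeta_e$ is constant along each complete line of
the tessellation, and some line carries a factor with $\zeta_j^2\ne1$. The sum
of $\Delta_e$ along a line is $-2$ if the line has one endpoint in $(0,\rho)$
and the other in $(1/y,\infty)$. It is zero otherwise. The lines form a
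locally finite family. For small $\rho$ there is thus an open set of frames
for which the chosen line is the only one in this position, and there
$\Omega=\zeta_j^{-2}\ne1$.

In either case we can fix $\rho$ such that $\Omega$ is not constant, i.e.,
$|\int\Omega|<1$. By (\ref{scale}), the product
$B=S_\rho U_\rho S_{-y}U_{-y\e^\tau}$ equals $\Omega A_\tau$, and
$A_tBA_{-t}$ is again a product of operators $S,U$. The product
$B(A_tBA_{-t})^{-1}$ is multiplication by
$\Theta(x)=\Omega(x)\overline{\Omega(xa_t)}$. The geodesic flow on $X_0$ is
mixing, so $\int\Theta\to|\int\Omega|^2<1$ as $t\to\infty$. The unimodular
function $\Theta$ is therefore nonconstant for a large $t$, which we fix.

{\it Uniform gap}: We next show that
\begin{equation}\label{gap}
\max_{|\sigma|\le1}\|S_\sigma\psi-\psi\|+\max_{|v|\le1}\|U_v\psi-\psi\|
\ge\kappa\|\psi\|\qquad\text{for all }\psi\in L^2(X),
\end{equation}
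with $0<\kappa\le1$ independent of $h,h'$. The corresponding inequality
without phases holds on all congruence quotients, for $\psi$ orthogonal to the
locally constant functions. It is the standard reformulation of the uniform
eigenvalue bound (A).

Consider the pairs $(z,z')\in X_0^2$ with $\Theta(zb)=\Theta(z'b)$ for almost
all $b\in{\rm PSL}(2,\mathbb R)$. They form a set invariant under the diagonal
action, which is ergodic by mixing. Since $\Theta$ is not constant, this set
has measure zero. Some point of $(\Gamma_0\bs G)^2$ thus has none of its
finitely many lifts in it. For a ball $\cC\subset{\rm PSL}(2,\mathbb R)$ put
\[
D(z,z')=\int_\cC|\Theta(zb)-\Theta(z'b)|^2\,db ,
\]
and let $D_*$ be the function on $(\Gamma_0\bs G)^2$ obtained by minimizing
$D$ over the lifts. It is continuous and nonnegative. We fix $\cC$ so large
that $D_*$ does not vanish identically.

Let $\|\psi\|=1$ and denote the left-hand side of (\ref{gap}) by $\eta$. The
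product that gave $\Theta$ moves $\psi$ by $O(\eta)$, so
\[
\int_X|\Theta(\pi x)-\Theta(\pi'x)|^2\,|\psi(x)|^2dx\ll\eta^2 .
\]
Every $b\in\cC$ is a product of boundedly many $n_\sigma,u_v$ with
$|\sigma|,|v|\le1$, so translation by $b$ moves $|\psi|$ by $O(\eta)$.
Translating the last inequality and integrating over $b$ gives
\begin{equation}\label{Dsmall}
\int_XD(\pi x,\pi'x)\,|\psi(x)|^2dx\ll\eta^2 .
\end{equation}

Let $\Psi$ be the root mean square of $|\psi|$ over the fibres of
$X\to Y=\hat\Gamma\bs G$. The space $Y$ is connected: by transitivity, a
reflection in $\Gamma_0$ can be multiplied by an element of $\cO^1$ so as to
lie in $\hat\Gamma$. Translations move $\Psi$ no more than they move $|\psi|$.
Hence (A) gives $\|\Psi-1\|\ll\eta$, and (\ref{Dsmall}) yields
\[
\int_YD_*(hx,h'x)\,dx\ll\eta^2 .
\]
On the other hand, transitivity gives
\[
\int_Y\psi_1(hx)\psi_2(h'x)\,dx=\int_{\Gamma_0\bs G}t_\p\psi_1\;t_\q\psi_2 .
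\]
By (B), the pairs $(hx,h'x)$ therefore equidistribute in $(\Gamma_0\bs G)^2$.
For primes of large norm we conclude that $\eta^2\gg\iint D_*>0$. This proves
(\ref{gap}).

The first technical note turns (\ref{gap}) into exponential mixing, and the
second turns mixing into (\ref{C1}) and (\ref{C2}). They complete the proof of
the theorem.

To conclude, the alternative proposed in \cite{BH} for $T^*(2,3,8)$ now holds
in both directions. The ratio $K_\zeta/K_1$ tends to 1 for the four
arithmetical boundary conditions, by the parity rules and (\ref{known}). It
tends to 0 exponentially for the other four, by (\ref{ratio}).

{\it Off-diagonal corrections and open questions}: Our theorem concerns orbit
sums. We have not estimated pairs of unequal length or diffraction at the
corners, and we make no claim about the exact levels. The exponent $\delta$
has not been computed. The Wigner-Dyson value $K_\zeta(R)\sim2R$ would require
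square-root cancellation within multiplets, which is much stronger than
(\ref{main}). Cancellation in every long multiplet, and polygons with cusps,
are also not covered.

{\it Technical note on mixing}: We show that (\ref{gap}) implies
\begin{equation}\label{mix}
|(A_t\psi,\psi')|\ll\e^{-\delta_0t}\|\psi\|_{\rm Lip}\|\psi'\|_{\rm Lip},
\qquad t\ge0,
\end{equation}
with $0<\delta_0<1$ and the constant independent of $X$. The Lipschitz norm
includes the supremum. The same proof, with all phases equal to 1, gives
(\ref{mix}) on congruence quotients for $\psi$ orthogonal to the locally
constant functions.

Fix a smooth even probability density $k$ supported in $[-\frac14,\frac14]$.
Form the self-adjoint averages $\cS=\int k(\sigma)S_\sigma d\sigma$ and
$\cU=\int k(v)U_vdv$. We claim that, for some $0<s<1$,
\begin{equation}\label{smooth}
\|(U_\epsilon-1)\cS\cU\|\ll\epsilon^s .
\end{equation}
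The square of this norm is at most $2\|(U_\epsilon-1)\cS\cU^2\cS\|$. The
operator $\cS\cU^2\cS$ is an average, with phases, of translations by
\[
b=n_\sigma u_vn_{\sigma'}=
\begin{pmatrix}1+\sigma v&\sigma+\sigma'+\sigma v\sigma'\\
v&1+v\sigma'\end{pmatrix}.
\]
Remove the region $|v|<\eta$ by a smooth cutoff, at a cost $O(\eta)$ in norm.
On the rest, $(\sigma,v,\sigma')$ are coordinates for $b$, recovered from its
entries by division by $v$. The remaining operator is thus
\[
\psi\mapsto\int p(b)\,\omega(x,b)\,\psi(xb)\,db ,
\]
where $\omega$ is the phase, and $p$ is supported in a fixed compact set and
has $C^1$ norm $\eta^{-O(1)}$.

Multiplication from the left by $U_\epsilon-1$ produces a kernel $J(x,b)$,
with $b$ in a fixed compact set $\cC'$. By (R), for each $b$ we have
$|J|\le\eta^{-O(1)}\epsilon$ unless $\pi x$ or $\pi'x$ lies in a subset of
$X_0$ of measure $\eta^{-O(1)}\epsilon^{1/2}$. On the exceptional set
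$|J|\le\eta^{-O(1)}$. Since $X_0$ is a fixed compact space, the maps
$b'\mapsto\pi(xb'^{-1})$ and $b'\mapsto\pi'(xb'^{-1})$ have bounded
multiplicity on $\cC'$, uniformly in $x$ and $X$. By the Cauchy-Schwarz
inequality, the squared norm of the operator with kernel $J$ is at most
\[
\sup_x\iint_{\cC'\times\cC'}|J(xb'^{-1},b)|^2\,db'\,db
\ll\eta^{-O(1)}\epsilon^{1/2}.
\]
Taking for $\eta$ a small power of $\epsilon$ proves (\ref{smooth}).

Write $U_v=\e^{iv\xi}$ in its spectral representation, and let $E(\theta)$
project onto $|\xi|\le\theta$. Put $\theta=\kappa/2$, $E=E(\theta)$ and
$E_j=E(\theta\e^{j+1})-E(\theta\e^j)$ for $j\ge0$. On the range of $E$, the
second term in (\ref{gap}) is at most $\frac\kappa2\|\psi\|$, so the first is
at least that large. The Fourier transform of $k$ obeys
$1-\hat k(\xi)^2\gg\min(1,\xi^2)$. The spectral theorem for $S$ therefore
gives $\|\cS E\|\le1-c$, with $c>0$ depending only on $\kappa$.

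Moreover, $\cU$ has a bounded inverse on the range of $E$. So has
$U_\epsilon-1$ on the range of $E_j$, uniformly in $j$, if
$\epsilon=\theta^{-1}\e^{-j}$. Thus (\ref{smooth}) gives
$\|E\cS E_j\|=\|E_j\cS E\|\ll\e^{-sj}$. From the identity
$E=E\cS E+\sum_jE\cS E_j+E(1-\cS)$ we now obtain, for every $\varphi$,
\begin{equation}\label{hardy}
\|E\varphi\|\ll\sum_{j\ge0}\e^{-sj}\|E_j\varphi\|+\|(1-\cS)\varphi\| .
\end{equation}

We iterate this inequality over scales, in the manner of Widman's hole filling
\cite{Widman}. Let $\|\psi\|_{\rm Lip}=1$. For $n\in\mathbb Z$ put
$m_n=\|E(\theta\e^{-n})\psi\|^2$ and $d_n=m_{n-1}-m_n\ge0$. Apply
(\ref{hardy}) to $\varphi=A_n\psi$ with $n\ge0$. Using (\ref{scale}) and
$\|(S_\sigma-1)\psi\|\ll|\sigma|^{1/2}$, we find
\[
m_n\le C\sum_{j\ge0}\e^{-sj}d_{n-j}+C\e^{-n}.
\]
For $0<\beta\le s/2$ put $\Sigma=\sum_{n=0}^{n_0}\e^{\beta n}m_n$. Summation
by parts gives
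\[
\Sigma\le C'\sum_{n\le n_0}\e^{\beta n}d_n+C'
\le C'(\e^\beta-1)\Sigma+2C',
\]
with $C'$ independent of $\beta$ and $n_0$. For small $\beta$ the first term
on the right can be absorbed, and hence $m_n\ll\e^{-\beta n}$. Finally,
\[
|(A_t\psi,\psi')|\le\|E(\e^{-t/2})\psi\|\,\|\psi'\|
+\|\psi\|\,\|(1-E(\e^{t/2}))\psi'\| .
\]
The last norm is
$\ll\max_{|v|\le\e^{-t/2}}\|(U_v-1)\psi'\|\ll\e^{-t/4}\|\psi'\|_{\rm Lip}$.
This proves (\ref{mix}) with $\delta_0=\beta/4$.

{\it Technical note on orbit counting}: We follow Margulis's method
\cite{Margulis}, keeping track of the discontinuities. In this note we use the
unnormalized Haar measure, equal to $dt\,d\sigma\,dv$ in the coordinates
$a_tn_\sigma u_v$. The volume of $X=\Gamma\bs G$ is then $O(V)$. Set
$\varrho=\e^{-\delta_0R/9}$ and $r={\rm diag}(1,-1)$.

Let $\chi_1$ be a probability density on $G$, supported within $\varrho$ of
the identity, with Lipschitz norm $O(\varrho^{-4})$. Define a second
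probability density by
$\chi(x^{-1}x')=\int_G\chi_1(z^{-1}x)\chi_1(z^{-1}x')\,dz$. For $j=0,1$ put
\[
I_j(t)=\int_X\alpha(x,t)\sum_{\gamma\in\Gamma}
\chi(x^{-1}\gamma^{-1}xa_tr^j)\,dx
=\iint_{X^2}\psi_z(x)\,\alpha(x,t)\,\psi_z(xa_tr^j)\,dx\,dz ,
\]
where $\psi_z(x)=\sum_\gamma\chi_1(z^{-1}\gamma x)$. For (\ref{C1}) we take
$\alpha=1$. The locally constant functions then contribute 2 to $I_0+I_1$,
whether $X$ has one component or two. For (\ref{C2}) there is no such term. By
(\ref{mix}),
\begin{equation}\label{flat}
\frac12\int_{R/2}^R\e^t\,[I_0(t)+I_1(t)]\,dt=
\begin{cases}
\e^R+O(V^2\varrho\,\e^R)&\text{for (\ref{C1})},\\
O(V^2\varrho\,\e^R)&\text{for (\ref{C2})}.
\end{cases}
\end{equation}

Now unfold $I_j$ over conjugacy classes. Comparison of traces shows that a
contributing $\gamma$ is conjugate to $a_lr^j$ with $l=t+O(\varrho)$. Write
$x=x_0n_\sigma u_v$ with $x_0^{-1}\gamma x_0=a_lr^j$. Modulo the centralizer
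in $\Gamma$, the frames $x_0$ have total length $2w_\Gamma(\gamma)$. The
argument of $\chi$ becomes
\[
u_{-v}n_{\tilde\sigma}u_{\tilde v}a_{t-l}=
\begin{pmatrix}1+\tilde\sigma\tilde v&\tilde\sigma\\
\tilde v-v(1+\tilde\sigma\tilde v)&1-v\tilde\sigma\end{pmatrix}a_{t-l},
\qquad \tilde\sigma=-\sigma(1\mp\e^{-l}),\quad\tilde v=\pm v\e^l,
\]
with the upper signs for $j=0$. It lies in the support of $\chi$ only if
$\tilde\sigma,\tilde v=O(\varrho)$. The whole segment from $x$ then stays
within $O(\varrho)$ of the axis. Changing variables to
$\tilde\sigma,\tilde v$ gives $\int\e^t\chi\,d\sigma\,dv\,dt=1+O(\varrho)$.

A class whose length lies in $[R/2,R]$, and not within $O(\varrho)$ of the
ends, therefore contributes to (\ref{flat}) the weight
$w_\Gamma(\gamma)[1+O(\varrho)]$ times an average of $\alpha$ over such
segments. The classes with $l\le R/2+1$ have total weight $O(V\e^{R/2})$,
because a ball of radius $t$ contains $O(\e^t)$ points of a $\Gamma_0$-orbit.
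For $\alpha=1$ all contributions are nonnegative, and (\ref{flat}) with $R$
replaced by $R\pm O(\varrho)$ gives (\ref{C1}). By (\ref{ind}) and (\ref{C1})
for $\Gamma_0$, the classes with $l=R+O(\varrho)$ have weight
$O(V\varrho\,\e^R)$ in any subgroup of index $V$.

For (\ref{C2}) we must still compare $\alpha$ with the phase of the closed
orbit. Put $\epsilon=\varrho^{1/2}$. Suppose that the axis avoids the
$\epsilon$-neighbourhoods of the vertices in both tessellations, those of
$h^{-1}P$ and $h'^{-1}P$. Whenever it comes within $O(\varrho)$ of an edge,
its transverse speed is $\gg\epsilon$, since it would otherwise follow the
edge to a vertex. It thus spends a fraction
$O(\varrho/\epsilon)=O(\epsilon)$ of its length that close to edges. For all
other starting points $x_0$, the segment crosses the same edges as the closed
orbit, and
\[
\alpha(x,t)=Z(h\gamma h^{-1})\,\overline{Z(h'\gamma h'^{-1})} .
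\]

It remains to count the classes of $W$ with $l\le R$ whose axes pass within
$\epsilon$ of a vertex. After conjugation this is one of the vertices $p$ of
$P$. The directions from $p$ to $\gamma p$ and to $\gamma^{-1}p$ are then
opposite up to $O(\epsilon)$, so they lie in one of $O(1/\epsilon)$ pairs of
arcs of length $\epsilon$. For each pair choose $\gamma_1,\gamma_2\in W$ such
that $\gamma_1p$ and $\gamma_2p$ are at bounded distance from the points
reached by moving the distance $\ln(1/\epsilon)$ from $p$ towards the two
arcs.

Apart from $O(\epsilon^{-2})$ elements we have
$d(p,\gamma p)\ge2\ln(1/\epsilon)$. The segment from $p$ to $\gamma p$ then
passes within bounded distance of $\gamma_1p$ and of $\gamma\gamma_2p$, so
that
\[
d(p,\gamma_1^{-1}\gamma\gamma_2p)\le R-2\ln(1/\epsilon)+O(1).
\]
This leaves $O(\epsilon^2\e^R)$ elements for each pair of arcs. Each class has
weight at most $R$. The total weight is thus $O(R\epsilon\,\e^R)$ in $W$, and
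by (\ref{ind}) it is $O(VR\epsilon\,\e^R)$ in $\Gamma$. Together with
(\ref{flat}) this proves (\ref{C2}), with $\delta_1=\delta_0/20$.

The last count also shows that axes through vertices are negligible. The first
estimate in (\ref{known}) therefore follows from the prime geodesic theorem
$\langle1\rangle_W\sim\e^R$.

{\it Technical note on multiplicities}: The group $\Gamma_0$ is a finite union
of cosets of $\cO^1$. Its elements are thus represented by quaternions
$x_0+x_1{\bf i}+x_2{\bf j}+x_3{\bf ij}$ with bounded denominators and with
reduced norms in a finite set. An orbit of length at most $R$ has a
representative whose axis meets $P$. Its coordinates are $O(\e^{R/2})$ at the
split place and $O(1)$ at the other real places, where the norm form is
definite. Each coordinate therefore takes $O(\e^{R/2})$ values. Since $x_0$
and the norm determine the length, the second estimate in (\ref{known})
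follows.

Conversely, the length determines $x_0$ and the norm up to boundedly many
choices. Once $x_1$ is also chosen, the value of $x_2^2-ax_3^2$ is fixed,
where $a={\bf i}^2$. Compactness makes the algebra a division algebra, so $a$
is not a square in $F$. By the divisor bound and Dirichlet's unit theorem in
$F(\sqrt a)$, this norm equation has $O(\e^{\epsilon R})$ solutions of the
permitted size, for any fixed $\epsilon>0$. This gives the third estimate in
(\ref{known}).

\begin{thebibliography}{99}
\bibitem{arith} E. Bogomolny, B. Georgeot, M.-J. Giannoni, and C. Schmit,
Phys. Rev. Lett. {\bf 69}, 1477 (1992); J. Bolte, G. Steil, and F. Steiner,
Phys. Rev. Lett. {\bf 69}, 2188 (1992).
\bibitem{LS} W. Luo and P. Sarnak, Commun. Math. Phys. {\bf 161}, 419 (1994).
\bibitem{pseudo} R. Aurich, F. Scheffler, and F. Steiner, Phys. Rev. E
{\bf 51}, 4173 (1995); H. Ninnemann, Int. J. Mod. Phys. B {\bf 9}, 1647
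(1995).
\bibitem{BH} P. Braun and F. Haake, {\it Level statistics in arithmetical and
pseudo-arithmetical chaos}, arXiv:1001.3339.
\bibitem{Braun} P. Braun, {\it Arithmetic and pseudo-arithmetic billiards},
arXiv:1508.02075.
\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel, and A. Venkatesh,
{\it The distribution of closed geodesics on the modular surface, and Duke's
theorem}, arXiv:1109.0413.
\bibitem{JS} J. Jung and N. Talebizadeh Sardari, {\it Intersecting geodesics
on the modular surface}, arXiv:2101.08768.
\bibitem{Katai} I. K\'atai, Acta Math. Hungar. {\bf 47}, 223 (1986);
J. Bourgain, P. Sarnak, and T. Ziegler, {\it Disjointness of M\"obius from
horocycle flows}, arXiv:1110.0992.
\bibitem{Brin} M. Brin, Funct. Anal. Appl. {\bf 9}, 8 (1975).
\bibitem{Dolg} D. Dolgopyat, Israel J. Math. {\bf 130}, 157 (2002). For flows
see M. Pollicott and D. Zhang, arXiv:2405.07356, and the preprint
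{\it Exponential mixing for circle extensions of Anosov flows},
arXiv:2508.01593.
\bibitem{Takeuchi} K. Takeuchi, J. Math. Soc. Japan {\bf 29}, 91 (1977).
\bibitem{Berry} M. V. Berry, Proc. R. Soc. London A {\bf 400}, 229 (1985).
\bibitem{MR} C. Maclachlan and A. W. Reid, {\it The Arithmetic of Hyperbolic
3-Manifolds} (Springer, New York, 2003).
\bibitem{JL} H. Jacquet and R. P. Langlands, {\it Automorphic Forms on GL(2)}
(Springer, Berlin, 1970); S. Gelbart and H. Jacquet, Ann. Sci. \'Ec. Norm.
Sup\'er. {\bf 11}, 471 (1978). See also M.-F. Vign\'eras, {\it Quelques
remarques sur la conjecture $\lambda_1\ge1/4$}, in Progr. Math. {\bf 38}
(Birkh\"auser, Boston, 1983).
\bibitem{Widman} K.-O. Widman, Manuscripta Math. {\bf 5}, 299 (1971).
\bibitem{Margulis} G. A. Margulis, {\it On Some Aspects of the Theory of
Anosov Systems} (Springer, Berlin, 2004).
\end{thebibliography}

\end{document}
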